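\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Li}{\mathcal L^{-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{Necessary and sufficient conditions for convergence rates\\
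in the large diffusion limit for the heat equation\\
in exterior domains with a dynamical boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For the heat equation with diffusion coefficient $1/\eps$ and a dynamical boundary condition in an exterior Lipschitz domain of $\R^N$, $N\ge3$, we determine exactly which bounded initial data give convergence to the solution of the Laplace problem at a prescribed doubling rate. Every such rate is attained, but for nonzero data the error cannot be $O(\exp(-c\eps^{-1/3}))$ for all $c>0$, and the exponent $1/3$ is optimal. For data that are harmonic near infinity and vanish there, we expand the solution to all orders.
\end{abstract}

\section{Introduction}
Let $N\ge3$ and let $\Omega\subset\R^N$ be a connected open set with Lipschitz boundary such that the obstacle $G:=\R^N\setminus\overline\Omega$ is bounded and nonempty. This paper concerns the behaviour as $\eps\to0$ of the solution of
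\begin{equation}\label{eq:P}
\left\{
\begin{array}{ll}
\eps\partial_tu_\eps-\Delta u_\eps=0, & x\in\Omega,\ t>0,\\[3pt]
\partial_tu_\eps+\partial_\nu u_\eps=0, & x\in\pO,\ t>0,\\[3pt]
u_\eps(x,0)=\varphi(x), & x\in\Omega,\\[3pt]
u_\eps(x,0)=\varphi_b(x), & x\in\pO.
\end{array}
\right.
\end{equation}
Here $\nu$ is the unit normal pointing out of $\Omega$, and $\varphi\in L^\infty(\Omega)$ and $\varphi_b\in L^\infty(\pO)$ are real-valued. The expected limit is the solution, vanishing at spatial infinity, of
\begin{equation}\label{eq:L}
\left\{
\begin{array}{ll}
\Delta u=0, & x\in\Omega,\ t>0,\\[3pt]
\partial_tu+\partial_\nu u=0, & x\in\pO,\ t>0,\\[3pt]
u(x,0)=\varphi_b(x), & x\in\pO.
\end{array}
\right.
\end{equation}
This limit was justified by Gal \cite{Gal} in bounded domains and by Fila, Ishige and Kawakami \cite{FIK} in the half-space. The optimal rate $\eps^{1/2}$ was found in \cite{FIKL19} for the half-space and for radial solutions outside a ball in $\R^3$. The half-space has since been treated by means of explicit fundamental solutions \cite{IKK1,IKK2}. The work closest to ours is that of Fila, Ishige, Kawakami and Lankeit \cite{FIKL20}, who proved the next two theorems.

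\begin{theorem}\label{T:old1}
Let $\Omega=\{|x|>1\}$, $\varphi_b\in C^{1,\theta}(\pO)$ with $0<\theta<1$, and
\begin{equation}\label{eq:decay}
\sup_{x\in\Omega}|x|^{N-2}|\varphi(x)|<\infty .
\end{equation}
Let $\alpha=1$ if $N=3$ and $1<\alpha<2$ if $N\ge4$. Then
$\|u_\eps-u\|_{L^\infty(\Omega\times(\tau,T))}=O(\eps^{\alpha/2})$ for $0<\tau<T<\infty$.
\end{theorem}

\begin{theorem}\label{T:old2}
Let $\Omega=\{|x|>1\}$ and $\varphi_b=0$. For a suitable $\varphi\ge0$ with \eqref{eq:decay}, on each compact subset of $\Omega\times(0,\infty)$ one has $u_\eps-u\ge c\eps^{N/2-1}$ with some $c>0$.
\end{theorem}

These bounds do not meet when $N\ge4$. Moreover, \eqref{eq:decay} is only a sufficient condition, although some condition is needed \cite[Section~7]{FIKL19}. The question behind \cite{FIKL20} is which rates can occur. We answer it for each individual pair $(\varphi,\varphi_b)$, with no assumption on decay, sign or smoothness.

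\medskip
Some notation is needed. Write $B_r:=B(0,r)$, $\|\cdot\|_{L^p}:=\|\cdot\|_{L^p(\Omega)}$, $|\cdot|_{L^p}:=\|\cdot\|_{L^p(\pO)}$ and $a:=N/2-1$. A hat denotes the Laplace transform. Let $\dot H^1$ be the space of $v\in L^{2N/(N-2)}(\Omega)$ with $\nabla v\in L^2(\Omega)$, normed by $\|\nabla v\|_{L^2}$, and let $P:H^{1/2}(\pO)\to\dot H^1$ be the harmonic extension. The form $\|\nabla P\psi\|_{L^2}^2$ defines the Dirichlet-to-Neumann operator $\Lambda$ in $L^2(\pO)$. It has an orthonormal basis of eigenfunctions $\psi_i$ with eigenvalues $0<\mu_1\le\mu_2\le\cdots\to\infty$ (cf.\ \cite{AE}).

\begin{definition}
The solution of \eqref{eq:L} is $u(t):=Pe^{-t\Lambda}\varphi_b$. The solution of \eqref{eq:P} is $u_\eps(t):=S_\eps(t)(\varphi,\varphi_b)$. Here $S_\eps$ is the semigroup in $L^2(\Omega,\eps\,dx)\oplus L^2(\pO)$ associated with the Dirichlet form $\|\nabla v\|^2_{L^2}$ on $H^1(\Omega)$, where $v$ is identified with $(v,v|_{\pO})$. It is extended by monotone convergence to a positive contraction semigroup on bounded data.
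\end{definition}

In the setting of Theorem~\ref{T:old1} these are the solutions of \cite{FIKL20}, since an energy estimate with the weight $e^{-|x|}$ shows that bounded solutions of \eqref{eq:P} are unique.

A \emph{rate function} is a nondecreasing function $\omega:(0,1]\to(0,\infty)$, extended by $\omega(1)$ to $(1,\infty)$, such that $\omega(2\eps)\le C\omega(\eps)$. Examples are $\eps^\beta$ with $\beta\ge0$, and
\[
\rho_3(\eps):=\eps^{1/2},\qquad \rho_4(\eps):=\eps\log(e/\eps),\qquad \rho_N(\eps):=\eps\quad(N\ge5).
\]
The boundary datum enters our criterion through the total flux $q$ of $u$. Put
\[
q(t):=-\frac{d}{dt}\int_{\pO}u(t)\,d\sigma,
\qquad
\rho(\eps):=
\begin{cases}
\rho_N(\eps)&\text{if }q\not\equiv0,\\
\min\{\eps,1\}&\text{if }q\equiv0,\ \varphi_b\ne0,\\
0&\text{if }\varphi_b=0.
\end{cases}
\]
If $G$ is a ball, then $q\equiv0$ means $\int_{\pO}\varphi_b\,d\sigma=0$. The interior datum, extended by zero to $G$, enters through its heat flow and its resolvent in the whole space $\R^N$,
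\[
U(s):=e^{s\Delta}\varphi,\qquad Y(z):=\hat U(z)=(z-\Delta)^{-1}\varphi .
\]
For a nonempty open set $D\subset\Omega$, which may be a small ball or all of $\Omega$, and for $0<\tau<T\le\infty$, set
\begin{align*}
\cE(\eps)&:=\|u_\eps-u\|_{L^\infty(D\times(\tau,T))},\\
\cM(\eps)&:=\|U(1/\eps)\|_{L^\infty(D)}+\eps\,|Y(\eps)|_{L^\infty}+\rho(\eps).
\end{align*}
Our main result says that these two quantities obey the same rates.

\begin{theorem}\label{T:main}
Let $\varphi\in L^\infty(\Omega)$ and $\varphi_b\in L^\infty(\pO)$. Let $D$, $\tau$, $T$ be as above and let $\omega$ be a rate function. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\cE(\eps)=O(\omega(\eps))$ as $\eps\to0$.
\item[\rm(b)] $\cM(\eps)=O(\omega(\eps))$ as $\eps\to0$.
\item[\rm(c)] For every $\tau'>0$ there is $C>0$ such that
\[
\|u_\eps(t)-u(t)\|_{L^\infty(D)}\le C\omega(\eps/t),\qquad t\ge\tau',\quad 0<\eps\le1 .
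\]
\end{itemize}
Statements {\rm(a)} and {\rm(b)} are also equivalent with $o$ in place of $O$.
\end{theorem}

In particular, no choice of $\varphi$ can compensate the error caused by $\varphi_b$. The first corollary closes the gap between Theorems~\ref{T:old1} and~\ref{T:old2}.

\begin{corollary}\label{C:1}
Assume \eqref{eq:decay}. Then $\|u_\eps(t)-u(t)\|_{L^\infty}\le C\rho_N(\eps/t)$ for $t\ge\tau$ and $0<\eps\le1$. If $q\not\equiv0$, then $\cE(\eps)=o(\rho_N(\eps))$ fails for every bounded $\varphi$ and all $D$, $\tau$, $T$.
\end{corollary}

\begin{corollary}\label{C:2}
{\rm(i)} For bounded $D$, one has $\cE(\eps)\to0$ if and only if $r^{-N}\int_{B_r}\varphi\to0$ as $r\to\infty$. For $D=\Omega$, one has $\cE(\eps)\to0$ if and only if $r^{-N}\int_{B(x,r)}\varphi\to0$ uniformly in $x\in\R^N$.

{\rm(ii)} Let $\beta>0$. Then $\cE(\eps)=O(\eps^\beta)$ if and only if all of the following hold:
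\begin{itemize}
\item $\rho(\eps)=O(\eps^\beta)$, and $\|U(s)\|_{L^\infty(D)}=O(s^{-\beta})$ as $s\to\infty$;
\item $\int_0^\infty s^{l-1}U(s)\,ds=0$ on $\pO$ for all integers $l$ with $1\le l<\beta$;
\item if $\beta$ is an integer, then $\sup_{L>0}\big|\int_0^Ls^{\beta-1}U(s)\,ds\big|_{L^\infty}<\infty$.
\end{itemize}
\end{corollary}

Thus, for $\alpha$ as in Theorem~\ref{T:old1}, the conclusion of that theorem holds exactly when $\sup_{s>0}s^{\alpha/2}\|U(s)\|_{L^\infty(\R^N)}<\infty$, that is, when $\varphi$ lies in the Besov space $\dot B^{-\alpha}_{\infty,\infty}(\R^N)$. This admits data with no decay, such as $\sin x_1$.

The exponent in Theorem~\ref{T:old2} also has a precise meaning: it is the order of the first term that is not smooth in $\eps$. Let $\vartheta(z):=z^a$ for odd $N$ and $\vartheta(z):=z^a\log z$ for even $N$.

\begin{theorem}\label{T:exp}
Assume that $\varphi$ is harmonic outside some ball and tends to $0$ at infinity. Then there are functions $u_{ij}$ $(i,j\ge0)$, independent of $\eps$, with $u_{00}=u$, such that
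\[
u_\eps=\sum_{i+ja\le m}\eps^i\vartheta(\eps)^ju_{ij}+O(\eps^m)\quad\text{in }L^\infty(D\times(\tau,\infty))
\]
for all $m\in\mathbb N$, $\tau>0$ and bounded $D$. The coefficient $u_{01}$ is given by \eqref{eq:u01}.
\end{theorem}

The last theorem describes the range of possible rates.

\begin{theorem}\label{T:low}
Let $D$, $\tau$, $T$ be as above.
\begin{itemize}
\item[\rm(i)] For every rate function $\omega$ there are bounded data for which $\cE$ is $O(\omega)$ but not $o(\omega)$.
\item[\rm(ii)] If $(\varphi,\varphi_b)\ne(0,0)$, then $\displaystyle\limsup_{\eps\to0}\,\eps^{1/3}\log\cE(\eps)>-\infty$.
\item[\rm(iii)] If $D$ is bounded, then for every $c>0$ there are nonzero bounded data with $\cE(\eps)=O(\exp(-c\eps^{-1/3}))$. If $D=\Omega$, then for every $\beta<1/3$ there are nonzero bounded data with $\cE(\eps)=O(\exp(-\eps^{-\beta}))$.
\end{itemize}
\end{theorem}

We do not decide whether the exponent $1/3$ itself is attained for $D=\Omega$, and we do not treat $N=2$.

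Several ingredients have predecessors. The three scales $\rho_N$, and the role of a vanishing boundary mean, appear in the asymptotics of exterior Steklov eigenvalues found by Grebenkov and Chaigneau \cite{GC}. Comparing an exterior resolvent with the free one through a cut-off is standard at low frequencies (see \cite{V}). The implication (a)$\Rightarrow$(b) is proved by contradiction at a nearly extremal scale, in the manner of the blow-up arguments of \cite{Si,Se}. Corollary~\ref{C:2}\,(i) uses the stabilization theorem of Repnikov and Eidel'man \cite{RE}.

Section~2 splits the error into three parts and estimates two of them. Section~3 treats the third and proves Theorem~\ref{T:main} and its corollaries. Theorems~\ref{T:exp} and~\ref{T:low} are proved in Sections~4 and~5.

\section{Preliminaries}
Throughout, $\eps\le1$ and $\jb y:=1+|y|$. The positive constants $C$, $c$, $b$ may change from line to line. They may depend on $\Omega$, the data and other fixed parameters, but not on $\eps$ or on the spectral variables $\lambda$, $z$. Fix $R$ with $\overline G\subset B_R$, and $\zeta\in C_c^\infty(B_{2R})$ with $\zeta=1$ near $\overline{B_R}$. Put
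\[
H[v]:=2\nabla\zeta\cdot\nabla v+v\Delta\zeta,\qquad X:=C^1(\overline G),\qquad
\|v\|_W:=\|\jb x^{N-2}v\|_{L^\infty}.
\]

We begin with Laplace inversion. Let $\Sigma:=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}$. Suppose that $f$ is holomorphic near $\Sigma$, with values in a Banach space, and grows at most like a power of $|\lambda|+|\lambda|^{-1}$. Then $f$ is the Laplace transform of a distribution supported in $[0,\infty)$. For $t>0$ this distribution equals
\[
\Li f(t):=\frac1{2\pi\ii}\int_{\partial(\Sigma\cap\{|\lambda|\ge1/t\})}e^{\lambda t}f(\lambda)\,d\lambda .
\]
The function $\Li f$ extends holomorphically to $|\arg t|<\pi/4$, and it vanishes identically only if $f$ is a polynomial. For each rate function $\omega$ there is an integer $n\ge1$ with
\begin{equation}\label{eq:n}
\omega(\kappa\eps)\le C\max\{1,\kappa\}^n\omega(\eps),\qquad \kappa,\eps>0 .
\end{equation}
Hence, substituting $\lambda=p/t$, we see that $\|f(\lambda)\|\le\jb\lambda^b\omega(\eps|\lambda|)$ on $\Sigma$ implies
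\begin{equation}\label{eq:inv}
\|\partial_t^l\Li f(t)\|\le Ct^{-1-l}\omega(\eps/t),\qquad t\ge\tau,\quad l=0,1,\dots
\end{equation}

For $z\notin(-\infty,0]$ the fundamental solution of $z-\Delta$ is
$E_z(x)=(2\pi)^{-N/2}(\sqrt z/|x|)^aK_a(\sqrt z|x|)$. Let $E_0$ be that of $-\Delta$. The series and asymptotics of the Bessel function $K_a$ \cite[Sections~9.6, 9.7]{AS} give the following.
\begin{itemize}
\item[(E$_1$)] $|\nabla^jE_z(x)|\le C|x|^{2-N-j}\jb{\sqrt z\,x}^Ne^{-|x|\re\sqrt z}$ for $j=0,1$.
\item[(E$_2$)] For $z\in\Sigma$ one has $|\nabla(E_z-E_0)(x)|\le C|z||x|^{3-N}$ and
\[
|(E_z-E_0)(x)|\le C
\begin{cases}
|z|^{1/2},&N=3,\\
|z|\log(2+|z|^{-1}|x|^{-2}),&N=4,\\
|z||x|^{4-N},&N\ge5.
\end{cases}
\]
\item[(E$_3$)] $E_z=E^{(1)}_z+\vartheta(z)E^{(2)}_z$, where $E^{(1)}_z$ and $E^{(2)}_z$ are entire in $z$ with values in $W^{1,1}(B_r)$ for every $r$. Here $E^{(1)}_0=E_0$, and $E^{(2)}_0$ is the constant
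\[
c_N:=(4\pi)^{-N/2}\Gamma(-a)\quad(N\text{ odd}),\qquad
c_N:=(4\pi)^{-N/2}(-1)^{a+1}/a!\quad(N\text{ even}).
\]
\end{itemize}

Next let $\lambda\in\Sigma\cup\{0\}$, $0\le\eps\le1$ and $g\in L^2(\pO)$. By the Lax--Milgram lemma, the problem
\[
(\eps\lambda-\Delta)v=0\ \text{ in }\Omega,\qquad(\lambda+\partial_\nu)v=g\ \text{ on }\pO
\]
has a unique weak solution $v=\cR_\eps(\lambda)g$ in $H^1(\Omega)$, or in $\dot H^1$ if $\eps\lambda=0$. It is holomorphic in $\lambda\ne0$ and satisfies
\begin{equation}\label{eq:energy}
\|\nabla v\|_{L^2}^2+|\lambda||v|_{L^2}^2\le C|g|_{L^2}|v|_{L^2}.
\end{equation}
Note that $\cR_0(\lambda)=P(\lambda+\Lambda)^{-1}$.

\begin{lemma}\label{L:Robin}
For $\lambda\in\Sigma\cup\{0\}$ and $0\le\eps\le1$ one has $\|\cR_\eps(\lambda)g\|_W\le C\jb\lambda^{N/2}|g|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $|g|_{L^\infty}=1$. By \eqref{eq:energy} and the Sobolev and trace inequalities, $\|v\|_{H^1(\Omega\cap B_{4R})}\le C$. Since $(1-\zeta)v=E_{\eps\lambda}*H[v]$, property (E$_1$) gives $|v(x)|\le C|x|^{2-N}$ for $|x|\ge3R$.

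By Kato's inequality, $V:=|v|+1$ is a weak subsolution of $-\Delta V\le\jb\lambda V$ in $\Omega$, $\partial_\nu V\le\jb\lambda V$ on $\pO$. After a ball of radius $r=c/\jb\lambda$ is rescaled to unit size, these coefficients are bounded and the Lipschitz constant of $\pO$ is unchanged. Moser's local bound for subsolutions therefore gives $\sup_{\Omega\cap B(x,r)}V\le Cr^{-N/2}\|V\|_{L^2(\Omega\cap B(x,2r))}$. We apply this for $x\in\overline\Omega\cap B_{3R}$.
\end{proof}

For $y\in X$ put $\cK_\eps(\lambda)y:=\cR_\eps(\lambda)(\lambda y+\partial_\nu y)$, and let $k_\eps$ be the operator-valued distribution with Laplace transform $\cK_\eps$. By Lemma~\ref{L:Robin} and \eqref{eq:inv},
\begin{equation}\label{eq:k}
\|k_\eps^{(l)}(t)\|_{X\to W}\le Ct^{-1-l},\qquad t\ge\tau/2,\quad 0\le\eps\le1 .
\end{equation}
For $\lambda>0$, the function $\hat u_\eps(\lambda)$ solves $(\eps\lambda-\Delta)\hat u_\eps=\eps\varphi$, $(\lambda+\partial_\nu)\hat u_\eps=\varphi_b$. Hence
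\begin{equation}\label{eq:hat}
\hat u_\eps(\lambda)=\cR_\eps(\lambda)\varphi_b+(\Id-\cK_\eps(\lambda))\,\eps Y(\eps\lambda),\qquad \hat u(\lambda)=\cR_0(\lambda)\varphi_b .
\end{equation}
This holds first for compactly supported $\varphi$, and then for all bounded $\varphi$ by approximation. By (E$_1$), $\|\eps Y(\eps\lambda)\|_{C^1(\R^N)}\le C\jb\lambda/|\lambda|$ on $\Sigma$. We may thus invert \eqref{eq:hat} and obtain
\begin{equation}\label{eq:split}
u_\eps(t)-u(t)=U(t/\eps)-r_\eps(t)+d_\eps(t),
\end{equation}
where
\[
r_\eps:=k_\eps*U(\cdot/\eps)\quad\text{(convolution in time)},\qquad d_\eps:=\Li[(\cR_\eps-\cR_0)\varphi_b].
\]

To compare $\cR_\eps$ with $\cR_0$, let $\lambda\in\Sigma$, $z\notin(-\infty,0]$, and let $v:=\cR_0(\lambda)g$ be extended by zero to $G$. Since $(1-\zeta)v=E_0*H[v]$ and $zE_z*E_0=E_0-E_z$, we have
\begin{equation}\label{eq:Z}
\cZ g:=zE_z*v=zE_z*(\zeta v)+(E_0-E_z)*H[v].
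\end{equation}
This function lies in $H^2_{\rm loc}(\R^N)$, so $\cJ g:=(\lambda+\partial_\nu)\cZ g$ is defined on $\pO$. The function $v-\cZ g\in H^1(\Omega)$ is annihilated by $z-\Delta$, and its Robin datum is $g-\cJ g$. Therefore
\begin{equation}\label{eq:id}
\cR_\eps=\cR_0-\cZ+\cR_\eps\cJ\qquad\text{when }z=\eps\lambda .
\end{equation}
Testing the equation for $\hat u$ with $\zeta$, we also find
\begin{equation}\label{eq:flux}
\int H[\hat u]\,dx=\int\nabla\zeta\cdot\nabla\hat u\,dx=\int_{\pO}(\varphi_b-\lambda\hat u)\,d\sigma=\hat q(\lambda).
\end{equation}

\begin{lemma}\label{L:Z}
For $\lambda\in\Sigma$ and $z=\eps\lambda$,
\[
\|\cZ g\|_{C^1(\R^N)}\le C\jb\lambda^b\rho_N(|z|)|g|_{L^\infty},\qquad
\|\cZ\varphi_b\|_{C^1(\R^N)}\le C\jb\lambda^b\rho(|z|).
\]
\end{lemma}

\begin{proof}
The functions $\zeta v$ and $H[v]$ are supported in $B_{2R}$. By Lemma~\ref{L:Robin} and interior estimates they are bounded by $C\jb\lambda^b|g|_{L^\infty}$. Since $|z|\le|\lambda|$, the first bound follows from \eqref{eq:Z}, (E$_1$) and (E$_2$). If $q\equiv0$, then $H[\hat u]$ has mean zero by \eqref{eq:flux}. Poincar\'e's inequality then bounds $|(E_0-E_z)*H[\hat u](x)|$ by $C\jb\lambda^b\|\nabla(E_z-E_0)\|_{L^1(B(x,2R))}\le C\jb\lambda^b|z|$. This proves the second bound.
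\end{proof}

\begin{lemma}\label{L:d}
{\rm(i)} $\|d_\eps(t)\|_{L^\infty}\le C\rho(\eps/t)$ for $t\ge\tau$. Moreover, for $t>0$ and $l\ge0$, $k_\eps^{(l)}(t)\to k_0^{(l)}(t)$ as $\eps\to0$ in the norm of operators from $X$ to $L^\infty(\Omega)$.

{\rm(ii)} Let $N\in\{3,4\}$ and $q\not\equiv0$. There is a function $\gamma$ such that $t^a\gamma(t)$ is not constant on any interval and
\[
\limsup_{\eps\to0}\Big|\frac{d_\eps(x,t)}{\rho(\eps)}-\gamma(t)\Big|\le C\jb x^{2-N},\qquad x\in\Omega,\quad t\ge\tau .
\]

{\rm(iii)} If $\varphi_b\ne0$, then $\cE(\eps)\ge c\eps$.
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{eq:id}, \eqref{eq:inv} and Lemmata~\ref{L:Robin} and~\ref{L:Z}.

The same estimates show that $\|\Li[\cR_\eps\cJ\varphi_b](t)\|_W\le C\rho(\eps)$. In case (ii), it follows from (E$_3$), \eqref{eq:Z} and \eqref{eq:flux} that $\cZ\varphi_b(x)/\rho(\eps)\to|c_N|\lambda^a\hat q(\lambda)$ for each $x$ and $\lambda$. By dominated convergence, the inequality in (ii) holds with $\gamma:=-|c_N|\Li[\lambda^a\hat q]$.

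Suppose that $t^a\gamma(t)$ is constant on an interval, and hence on $(0,\infty)$. If $N=4$, then $\gamma=-|c_4|q'$ decays exponentially, so $q'\equiv0$ and $q\equiv0$. If $N=3$, then $\lambda^{-1/2}(\lambda\hat q(\lambda)-A)$ is a polynomial for some constant $A$. Since $\mu_1>0$, the function $\hat q$ is holomorphic near $0$. Thus $\lambda\hat q\equiv A$, which gives $A=0$ and $q\equiv0$. Both cases contradict the assumption.

For (iii), note that $\partial_tu(t)=-P\Lambda e^{-t\Lambda}\varphi_b$ is a nonzero harmonic function. So there is $\eta\in C_c^\infty(D\times(\tau,T))$ with $\iint\eta\,\partial_tu\ne0$. The assertion follows from
$\iint(u_\eps-u)(\eps\partial_t\eta+\Delta\eta)=\eps\iint\eta\,\partial_tu$.
\end{proof}

The next lemma shows that, up to errors of any prescribed order, $U$ and $Y$ are locally confined to finite-dimensional spaces.

\begin{lemma}\label{L:fin}
Let $n\ge1$ be an integer and $r>0$.

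{\rm(i)} Let $p_s$ be the Taylor polynomial of $U(s)$ at $0$ of degree $2n-1$. For $s>0$,
\[
\|U(s)-p_s\|_{C^1(B_r)}\le Cs^{-n},\qquad \|U(s)\|_{C^1(B_r)}\le C\|U(s)\|_{L^\infty(D)}+Cs^{-n}.
\]

{\rm(ii)} There is a finite-dimensional subspace $X_n\subset X$ such that, for $\delta>0$,
\[
\operatorname{dist}_X(Y(\delta),X_n)\le C\delta^n,\qquad \|Y(\delta)\|_X\le C|Y(\delta)|_{L^\infty}+C\delta^n .
\]
\end{lemma}

\begin{proof}
The first bound in (i) follows from $|\nabla^{2n}U(s)|\le Cs^{-n}$. It implies the second, because on polynomials of degree less than $2n$ the $C^1(B_r)$-norm is equivalent to the supremum over a fixed ball in $D$.

For (ii), let $\tilde p_s$ be the Taylor polynomial of degree $2n+3$ if $s>1$, and $\tilde p_s:=0$ if $s\le1$. Since $\|U(s)\|_X\le Cs^{-1/2}$ for $s\le1$, we have $\int_0^\infty\jb s^n\|U(s)-\tilde p_s\|_X\,ds<\infty$. Hence, in $X$,
\[
Y(\delta)=\int_1^\infty e^{-\delta s}\tilde p_s\,ds+\sum_{l=0}^{n-1}\frac{(-\delta)^l}{l!}\int_0^\infty s^l(U(s)-\tilde p_s)\,ds+O(\delta^n).
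\]
Let $X_n$ be spanned by the polynomials of degree at most $2n+3$ and the $n$ integrals in the sum. Equivalence of norms on $X_n$ gives $\|Y(\delta)\|_X\le C\|Y(\delta)\|_{L^\infty(G)}+C\delta^n$. Since $(\delta-\Delta)Y(\delta)=0$ in $G$, the maximum principle completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}
It remains to understand $r_\eps$. Fix an integer $m\ge1$. By the invertibility of Vandermonde matrices, the span of $e^{-s},e^{-2s},\dots,e^{-ms}$ has a basis $h_0,\dots,h_{m-1}$ with $h_l(s)=(-s)^l/l!+O(s^m)$ as $s\to0$. For $\delta>0$ put
\[
y_l(\delta):=\int_0^\infty h_l(s)U(s/\delta)\,ds\in X,\qquad
\cN(\delta):=\sup_{s>0}s^me^{-s/2}\|U(s/\delta)\|_{C^1(B_{2R})}.
\]
The vector $(y_0(\delta),\dots,y_{m-1}(\delta))$ is obtained from $(\delta Y(\delta),\delta Y(2\delta),\dots,\delta Y(m\delta))$ by a fixed invertible matrix.

\begin{lemma}\label{L:key}
Let $L\ge1$ and $\tau>0$. There is $C>0$ such that
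\[
\Big\|r_\eps(t)-\sum_{l=0}^{m-1}\kappa^{l+1}k_\eps^{(l)}(t)\,y_l(\delta)\Big\|_W\le C\cN(\delta)
\]
whenever $t\ge\tau$, $L^{-1}\le\kappa/t\le L$ and $0<\eps=\kappa\delta\le1$.
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. For fixed $t$ write $U(t'/\eps)=F_1(t')+F_2(t')$, where $F_1(t'):=\chi(t'/t)U(t'/\eps)$.

We first treat $F_1$. The substitution $t'=\kappa s$ gives
\[
(k_\eps*F_1)(t)=\int_0^\infty A(s)U(s/\delta)\,ds,\qquad A(s):=\kappa\,\chi(\kappa s/t)\,k_\eps(t-\kappa s).
\]
The function $A$ vanishes for $s\ge L/2$. By \eqref{eq:k}, its derivatives up to order $m$ are uniformly bounded as operators from $X$ to $W$. Also $A^{(l)}(0)=(-1)^l\kappa^{l+1}k_\eps^{(l)}(t)$. Taylor's formula yields
\[
\Big\|A(s)-\sum_{l=0}^{m-1}\kappa^{l+1}k_\eps^{(l)}(t)h_l(s)\Big\|_{X\to W}\le Cs^me^{-s},\qquad s>0 .
\]
So $(k_\eps*F_1)(t)$ differs from the sum in the lemma by at most $C\cN(\delta)$ in $W$.

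For $F_2$ we use positivity. Put
\[
f(t'):=(\eps\partial_{t'}-\Delta)(\zeta F_2)=-\frac\eps t\chi'(t'/t)\,\zeta U(t'/\eps)-(1-\chi(t'/t))H[U(t'/\eps)].
\]
This function vanishes for $t'\le t/4$, and $|f(t')|\le C\cN(\delta)\mathbf 1_{B_{2R}}$ for $t'\le t$. The same bound holds for $\zeta F_2(t)$. We have
\[
(k_\eps*F_2)(t')=\zeta F_2(t')-\frac1\eps\int_0^{t'}S_\eps(t'-s)(f(s),0)\,ds,
\]
because the Laplace transforms of both sides lie in $H^1(\Omega)$, are annihilated by $\eps\lambda-\Delta$, and have the Robin datum $(\lambda+\partial_\nu)\hat F_2$. It therefore suffices to prove
\begin{equation}\label{eq:barrier}
\frac1\eps\int_0^\infty S_\eps(s)(\mathbf 1_{B_{2R}},0)\,ds\le C\jb x^{2-N}.
\end{equation}

Let $\Psi:=(\Id-\cK_0(0))(E_0*\mathbf 1_{B_{2R}})\in\dot H^1$. Then $\|\Psi\|_W<\infty$ by Lemma~\ref{L:Robin}, and $\int_\Omega\nabla\Psi\cdot\nabla\eta=\int_{\Omega\cap B_{2R}}\eta$ for all $\eta\in\dot H^1$. In particular $\Psi\ge0$. For $\lambda>0$, the function $w_\lambda:=\eps^{-1}\int_0^\infty e^{-\lambda s}S_\eps(s)(\mathbf 1_{B_{2R}},0)\,ds$ is nonnegative and lies in $H^1(\Omega)$. Its equation gives $\int_\Omega\nabla w_\lambda\cdot\nabla\eta\le\int_{\Omega\cap B_{2R}}\eta$ for $0\le\eta\in H^1(\Omega)$. The choice $\eta=(w_\lambda-\Psi)_+$ shows that $w_\lambda\le\Psi$. Letting $\lambda\to0$ we get \eqref{eq:barrier}.
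\end{proof}

\begin{lemma}\label{L:inj}
Let $y\in X$ be real-valued and harmonic in $G$. If $k_0^{(l)}(t)y=0$ in $\Omega$ for some $l\ge0$ and $t>0$, then $y=0$.
\end{lemma}

\begin{proof}
Let $(\cdot,\cdot)$ be the scalar product of $L^2(\pO)$. The trace of $\cK_0(\lambda)y$ is $(\lambda+\Lambda)^{-1}(\lambda y+\partial_\nu y)$. Hence
\[
0=(k_0^{(l)}(t)y,\psi_i)=(-\mu_i)^le^{-\mu_it}\big[(\partial_\nu y,\psi_i)-\mu_i(y,\psi_i)\big]\qquad\text{for all }i .
\]
Since $\nu$ points into $G$, it follows that
\[
\sum_i\mu_i(y,\psi_i)^2=\int_{\pO}y\,\partial_\nu y\,d\sigma=-\int_G|\nabla y|^2\,dx\le0 .
\]
Thus $y=0$ on $\pO=\partial G$, and so $y=0$ in $G$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}}]
Let $n$ be as in \eqref{eq:n}, and let $m:=n+1$. Note that $\cM$ is bounded on $(0,\infty)$ and that $\delta^n\le C\omega(\delta)$ for bounded $\delta$. Suppose that $\delta$ stays bounded and that a number $M$ satisfies
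\begin{equation}\label{eq:hyp}
\delta^n\le CM,\qquad \cM(\kappa\delta)\le C\max\{1,\kappa\}^nM\quad\text{for all }\kappa>0 .
\end{equation}
Then Lemma~\ref{L:fin} gives, for each fixed $r$ and all $s>0$,
\begin{equation}\label{eq:con}
\|U(s/\delta)\|_{C^1(B_r)}\le C(1+s^{-n})M,\qquad \cN(\delta)+\sum_{l=0}^{m-1}\|y_l(\delta)\|_X\le CM .
\end{equation}
By Lemma~\ref{L:key} and \eqref{eq:k}, it follows that
\begin{equation}\label{eq:r}
\|r_{\kappa\delta}(t)\|_W\le CM\qquad\text{for $\kappa$ and $t$ as in Lemma~\ref{L:key}.}
\end{equation}

Assume (b), and let $t\ge\tau'$. Then \eqref{eq:hyp} holds with $\delta=\eps/t$ and $M=\omega(\delta)$. We use \eqref{eq:r} with $\kappa=t$ and Lemma~\ref{L:d}\,(i), both with $\tau'$ in place of $\tau$. Then \eqref{eq:split} gives (c). Clearly (c) implies (a).

Now assume that (a) holds and (b) fails. We reach a contradiction in four steps.

\smallskip
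\emph{Step 1: choice of scales.}
Take $\eps_j'$ with $\cM(\eps_j')\ge j\omega(\eps_j')$. Choose $\delta_j>0$ at which the bounded function $\delta\mapsto\cM(\delta)/\max\{1,\delta/\eps_j'\}^n$ is at least half its supremum, and put $M_j:=\cM(\delta_j)$. Comparing with $\delta=\eps'_j$ and with $\delta=\kappa\delta_j$, and using \eqref{eq:n}, we get
\[
M_j\ge cj\,\omega(\delta_j),\qquad \cM(\kappa\delta_j)\le2\max\{1,\kappa\}^nM_j\quad(\kappa>0).
\]
Hence $\delta_j\to0$ and $\delta_j^n=o(M_j)$, and \eqref{eq:hyp}--\eqref{eq:r} hold for $(\delta,M)=(\delta_j,M_j)$. By (a), $\cE(\kappa\delta_j)=o(M_j)$ locally uniformly in $\kappa>0$. In particular, by Lemma~\ref{L:d}\,(iii),
\begin{equation}\label{eq:sat}
\delta_j=o(M_j)\qquad\text{if }\varphi_b\ne0 .
\end{equation}
After passing to a subsequence, $\rho(\delta_j)/M_j\to c_*\in[0,1]$.

\smallskip
\emph{Step 2: the error is small in all of $\Omega$.}
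Let $t\in(\tau,T)$, $\kappa_j\to\kappa\in(0,\infty)$ and $\eps_j:=\kappa_j\delta_j$. We claim that
\begin{equation}\label{eq:small}
(u_{\eps_j}-u)(x,t)=o(M_j)\qquad\text{for every }x\in\Omega .
\end{equation}
By \eqref{eq:split}, \eqref{eq:con}, \eqref{eq:r} and Lemma~\ref{L:d}\,(i), the functions $f_j(x,s):=M_j^{-1}(u_{\eps_j}-u)(x,t+\eps_js)$ are locally uniformly bounded in $\Omega\times(-1,1)$. They satisfy $(\partial_s-\Delta)f_j=-\eps_jM_j^{-1}\partial_tu$, and the right side tends to $0$ uniformly by \eqref{eq:sat}. By interior estimates, every subsequence has a further subsequence that converges locally uniformly to a solution of the heat equation. The limit vanishes on $D\times(-1,1)$ and is analytic in $x$. As $\Omega$ is connected, it is zero. This proves \eqref{eq:small}.

\smallskip
\emph{Step 3: $\rho(\delta_j)+\cN(\delta_j)=o(M_j)$.}
Let $t$ and $\eps_j$ be as in Step~2. By Lemma~\ref{L:fin}\,(i) and \eqref{eq:con}, the sequence $U(t/\eps_j)/M_j$ is precompact in $C^1_{\rm loc}(\R^N)$, and each limit point is a polynomial $p$.

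Suppose that $c_*>0$. By \eqref{eq:sat}, we are then in the case of Lemma~\ref{L:d}\,(ii), and $\rho(\eps_j)/M_j\to c_*\kappa^a$. Divide \eqref{eq:split} by $M_j$ and use \eqref{eq:small} and \eqref{eq:r}. This gives
\[
|p(x)+c_*\kappa^a\gamma(t)|\le C\jb x^{2-N},\qquad x\in\Omega .
\]
A polynomial that tends to zero at infinity vanishes, so $p\equiv-c_*\kappa^a\gamma(t)$. With $\kappa_j=t$ we find that $U(1/\delta_j)/M_j\to-c_*t^a\gamma(t)$ for every $t\in(\tau,T)$. The left side does not depend on $t$, which contradicts Lemma~\ref{L:d}\,(ii).

So $c_*=0$, and $\|d_{\eps_j}(t)\|_{L^\infty}=o(M_j)$. The same argument now gives $p=0$. Since the sequence $\kappa_j$ was arbitrary, $U(s/\delta_j)/M_j\to0$ in $C^1(B_{2R})$, locally uniformly in $s\in(0,\infty)$. Together with the first bound in \eqref{eq:con} and $m>n$, this yields $\cN(\delta_j)=o(M_j)$.

\smallskip
\emph{Step 4: conclusion.}
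By Lemma~\ref{L:fin}\,(ii) and \eqref{eq:con}, along a subsequence $y_l(\delta_j)/M_j\to y_l^*$ in $X$ for each $l<m$. The limits are harmonic in $G$, since $\Delta Y(\delta)=\delta Y(\delta)$ there. Fix $t\in(\tau,T)$ and $\kappa>0$. By \eqref{eq:split}, \eqref{eq:small} and Step~3, $r_{\kappa\delta_j}(t)/M_j\to0$ pointwise in $\Omega$. Lemmata~\ref{L:key} and~\ref{L:d}\,(i) then give
\[
\sum_{l=0}^{m-1}\kappa^{l+1}k_0^{(l)}(t)\,y_l^*=0\quad\text{in }\Omega .
\]
This holds for all $\kappa>0$, so each term vanishes. By Lemma~\ref{L:inj}, $y_l^*=0$ for all $l$. Consequently $\delta_j\|Y(\delta_j)\|_X=o(M_j)$, and Lemma~\ref{L:key} gives $\|r_{t\delta_j}(t)\|_W=o(M_j)$. Using \eqref{eq:split} once more,
\[
\|U(1/\delta_j)\|_{L^\infty(D)}\le\cE(t\delta_j)+\|r_{t\delta_j}(t)\|_{L^\infty}+\|d_{t\delta_j}(t)\|_{L^\infty}=o(M_j).
\]
All three terms of $M_j=\cM(\delta_j)>0$ are thus $o(M_j)$, which is absurd. Hence (a) implies (b).

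\smallskip
Finally, let $f$ be one of $\cE$, $\cM$, and suppose that $f=o(\omega)$. Then
\[
\omega_1(\eps):=\sup_{0<\delta\le1}\min\{1,\eps/\delta\}\big(\delta+f(\delta)/\omega(\delta)\big)
\]
is a rate function that tends to $0$ as $\eps\to0$, and $f\le\omega_1\omega$. The equivalence just proved, applied to $\omega_1\omega$, gives the last assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C:1}}]
Condition \eqref{eq:decay} gives $|U(s)|\le C\jb s^{-a}$ in $\R^N$. Hence
\[
\cM(\eps)\le C\eps^a+C\eps\int_0^\infty e^{-\eps s}\jb s^{-a}\,ds+\rho(\eps)\le C\rho_N(\eps).
\]
If $q\not\equiv0$, then $\cM\ge\rho_N$ for every $\varphi$. Both claims now follow from Theorem~\ref{T:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C:2}}]
If $\|U(s)\|_{L^\infty(D)}\to0$, then $U(s)\to0$ locally uniformly in $\R^N$ by Lemma~\ref{L:fin}\,(i), and so $\eps|Y(\eps)|_{L^\infty}\to0$. By Theorem~\ref{T:main} with $\omega=1$, we have $\cE(\eps)\to0$ if and only if $\|U(s)\|_{L^\infty(D)}\to0$.

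For bounded $D$ this means $U(0,s)\to0$, because $|\nabla U(s)|\le Cs^{-1/2}$. By \cite{RE}, a bounded solution of the heat equation tends to $0$ at a point if and only if the means of its initial datum over the balls centred there tend to $0$ as the radius grows. For $D=\Omega$ the condition is $\|U(s)\|_{L^\infty(\R^N)}\to0$. With $\chi_r:=|B_r|^{-1}\mathbf 1_{B_r}$, this is equivalent to $\|\chi_r*\varphi\|_{L^\infty(\R^N)}\to0$. Indeed, $\chi_r*U(s)-\chi_r*\varphi\to0$ uniformly as $r\to\infty$ for fixed $s$, and $\chi_r*U(s)-U(s)\to0$ uniformly as $s\to\infty$ for fixed $r$. This proves (i).

For (ii), the first listed condition is part of $\cM(\eps)=O(\eps^\beta)$, so we may assume it. Then $|U(s)|_{L^\infty}\le C\jb s^{-\beta}$ by Lemma~\ref{L:fin}\,(i). Split the integral defining $Y(\eps)$ at $s=1/\eps$ and expand $e^{-\eps s}$ in the first part. Uniformly on $\pO$,
\[
\eps Y(\eps)=-\sum_{1\le l<\beta}\frac{(-\eps)^l}{(l-1)!}\int_0^\infty s^{l-1}U(s)\,ds-\frac{(-\eps)^\beta}{(\beta-1)!}\int_0^{1/\eps}s^{\beta-1}U(s)\,ds+O(\eps^\beta).
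\]
The middle term is present only for integer $\beta$, and it is $O(\eps^\beta\log(e/\eps))$. Hence $\eps|Y(\eps)|_{L^\infty}=O(\eps^\beta)$ is equivalent to the remaining two conditions.
\end{proof}

\begin{remark}
In \cite{FIKL20}, Theorem~\ref{T:old1} is stated separately for $w_\eps-u$ and $u_\eps-w_\eps$, where $w_\eps:=P(u_\eps|_{\pO})$, and the bound for $w_\eps-u$ holds down to $t=0$. Under the hypotheses of Theorem~\ref{T:old1}, both bounds hold with $\rho_N(\eps)$ in place of $\eps^{\alpha/2}$. For $t\ge\tau$ this follows from Corollary~\ref{C:1} and the maximum principle. For small $t$, let $h(s)$ be the Dirichlet heat flow of $|x|^{2-N}$ in $\Omega$. Then $V(t):=h(t/\eps)+\int_0^t\|\nabla h(s/\eps)\|_{L^\infty}\,ds$ is a supersolution of \eqref{eq:P} with data $(|x|^{2-N},0)$. By \cite[Lemma~2.3 and (G$_2$)]{FIKL20},
\[
|\partial_tu|\le C|x|^{2-N},\qquad \|\nabla h(s)\|_{L^\infty}\le C\jb s^{-a}(1+s^{-1/2}).
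\]
Comparison gives $|u_\eps-u|\le CV(t)+C\int_0^tV(s)\,ds$, and the right side is at most $C\rho_N(\eps)$ on $\pO\times(0,\tau)$.
\end{remark}

\section{Proof of Theorem~\ref{T:exp}}
Call a Banach-space-valued function $\Phi(\lambda,\eps)$, holomorphic in $\lambda$, \emph{expandable} if for every $m$
\[
\Phi(\lambda,\eps)=\sum_{i+ja\le m}\eps^i\vartheta(\eps)^j\Phi_{ij}(\lambda)+O(\eps^m\jb\lambda^b),\qquad\lambda\in\Sigma,\quad 0<\eps\le1 .
\]
Here the $\Phi_{ij}$ are holomorphic and bounded by powers of $\jb\lambda$, and $b$ may depend on $m$. Sums and products of expandable functions are expandable.

Let $z=\eps\lambda$. Then $\vartheta(z)=\lambda^a\vartheta(\eps)$ for odd $N$, and $\vartheta(z)=\lambda^a\vartheta(\eps)+\eps^a\vartheta(\lambda)$ for even $N$. Therefore $E_z$ is expandable in $W^{1,1}(B_r)$ for each $r$; the remainder is estimated by (E$_3$) for $|z|\le1$ and by (E$_1$) for $|z|\ge1$. By \eqref{eq:Z} and Lemma~\ref{L:Robin}, the operators $\cZ:L^\infty(\pO)\to C^1(\overline{B_r})$ and $\cJ:L^\infty(\pO)\to L^\infty(\pO)$ are expandable. Iterating \eqref{eq:id}, we get
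\[
\cR_\eps=(\cR_0-\cZ)\sum_{l=0}^{2m-1}\cJ^l+\cR_\eps\cJ^{2m}.
\]
The last term is $O(\eps^m\jb\lambda^b)$ by Lemmata~\ref{L:Robin} and~\ref{L:Z}. Hence $\cR_\eps$ and $\cK_\eps$ are expandable as operators into $L^\infty(D)$.

Enlarge $R$ so that $\varphi$ is harmonic for $|x|>R$. Then $(1-\zeta)\varphi=E_0*H[\varphi]$, and $q_0:=\int H[\varphi]\,dx$ is the limit of $\varphi/E_0$ at infinity. As in \eqref{eq:Z},
\[
zY(z)=zE_z*(\zeta\varphi)+(E_0-E_z)*H[\varphi],
\]
so $zY(z)$ is expandable in $C^1(\overline{B_r})$. By \eqref{eq:hat} and \eqref{eq:id},
\[
\lambda(\hat u_\eps-\hat u)=(\Id-\cK_\eps)\big(zY(z)-\lambda\cZ\varphi_b\big),
\]
and this is expandable in $L^\infty(D)$. The operator $\Li$ maps functions of size $\jb\lambda^b/|\lambda|$ to functions bounded on $[\tau,\infty)$, so the expansion of $u_\eps$ follows.

By (E$_3$) and \eqref{eq:flux}, the $(0,0)$-coefficient of $zY(z)-\lambda\cZ\varphi_b$ is zero, and its $(0,1)$-coefficient is the constant $c_N\lambda^a(\lambda\hat q-q_0)$. Thus $u_{00}=u$ and
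\begin{equation}\label{eq:u01}
u_{01}=c_N\,\Li\Big[\lambda^{a}\Big(\hat q(\lambda)-\frac{q_0}\lambda\Big)\big(1-\lambda P(\lambda+\Lambda)^{-1}1\big)\Big].
\end{equation}
This proves Theorem~\ref{T:exp}. \qed

\medskip
When $G=B_1$, formula \eqref{eq:u01} is explicit, since
\[
\hat q(\lambda)=\frac{N-2}{\lambda+N-2}\int_{\pO}\varphi_b\,d\sigma,\qquad
P(\lambda+\Lambda)^{-1}1=\frac{|x|^{2-N}}{\lambda+N-2}.
\]

\section{Estimates from below}
We first prepare the proof of Theorem~\ref{T:low}\,(ii). Let $\varphi_b=0$. For $0<z\le\lambda$ put
\begin{equation}\label{eq:w}
w(\lambda,z):=\eps^{-1}\hat u_\eps(\lambda)=Y(z)-\cR_\eps(\lambda)(\lambda+\partial_\nu)Y(z),\qquad \eps=z/\lambda .
\end{equation}
This is a bounded weak solution of $(z-\Delta)w=\varphi$ in $\Omega$, $(\lambda+\partial_\nu)w=0$ on $\pO$. Fix a spherical harmonic $\Theta$ of degree $\ell$ and radii $R<r_1<r_2$. Define
\[
\Pi_iv:=r_i^{\,a}\int_{\mathbb S^{N-1}}v(r_iy)\Theta(y)\,d\sigma_y,\qquad
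F(\xi):=\Pi_1\big[w(\xi,\xi^{-2})-w(2\xi,\xi^{-2})\big],\quad\xi\ge1 .
\]
A quantity is called \emph{negligible} if it is $O(e^{-c\xi})$ as $\xi\to\infty$ for every $c>0$.

\begin{lemma}\label{L:neg}
If $\cE(\xi^{-3})$ is negligible, then so is $F(\xi)$.
\end{lemma}

\begin{proof}
We use the following consequence of the two-constants theorem. Consider a family of holomorphic functions on a planar domain that is $O(e^{C\xi})$ on each compact subset. If it is uniformly negligible on a segment, then it is uniformly negligible on each compact subset.

Let $\eps=\xi^{-3}$. By \eqref{eq:hat}, $u_\eps(x,t)$ is holomorphic in $|\arg t|<\pi/4$ and locally bounded there, uniformly in $x$ and $\eps$. By interior estimates for bounded solutions of the heat equation, $u_\eps(\cdot,t)$ extends holomorphically and boundedly to a fixed complex neighbourhood of any compact subset of $\Omega$, uniformly for $t$ away from $0$ and $\eps\le1$. We apply the principle above first in $t$, and then along segments in $x$. It shows that $u_\eps$ is negligible on every compact subset of $\Omega\times(0,\infty)$.

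For $p\in[1,2]$ we have
\[
F_i(p):=\Pi_i\big[w(p\xi,p\xi^{-2})-w(2p\xi,p\xi^{-2})\big]
=\xi^3\int_0^\infty e^{-p\xi t}\,\Pi_i\big[u_\eps(t)-u_{\eps/2}(t/2)\big]\,dt .
\]
Let $A_i(p)$ be the part of the last expression that comes from $0<t<1$. It is entire in $p$, and $|A_i(p)|\le C\xi^3e^{|p|\xi}$. For any $L>1$, the part from $1<t<L$ is negligible and the part from $t>L$ is $O(\xi^2e^{-L\xi})$. So $F_i-A_i$ is uniformly negligible on $[1,2]$.

The difference of the two functions $w$ lies in $H^1(\Omega)$ and is annihilated by $p\xi^{-2}-\Delta$. By separation of variables, $F_i(p)$ is a multiple of $K_\alpha(r_i\sqrt p/\xi)$, where $\alpha:=a+\ell$, with a factor independent of $i$. Therefore
\[
A_1(p)K_\alpha(r_2\sqrt p/\xi)-A_2(p)K_\alpha(r_1\sqrt p/\xi)
\]
is negligible on $[1,2]$. This is an entire function of $\log p$ and is $O(e^{C\xi})$ on compact sets. Hence it is negligible at $\log p=2\pi\ii$ as well as at $\log p=0$. Recall that $K_\alpha(e^{\pi\ii}y)=e^{-\pi\ii\alpha}K_\alpha(y)-\pi\ii I_\alpha(y)$. It follows that both
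\[
A_1(1)K_\alpha(r_2/\xi)-A_2(1)K_\alpha(r_1/\xi)\quad\text{and}\quad A_1(1)I_\alpha(r_2/\xi)-A_2(1)I_\alpha(r_1/\xi)
\]
are negligible. As $\xi\to\infty$, the determinant of this linear system for $A_1(1)$, $A_2(1)$ tends to $\frac1{2\alpha}\big[(r_2/r_1)^\alpha-(r_1/r_2)^\alpha\big]\ne0$. So $A_1(1)$ is negligible, and so is $F(\xi)=F_1(1)$.
\end{proof}

\begin{lemma}\label{L:hol}
There is $\xi_0\ge1$, independent of $\Theta$ and $r_1$, such that $F$ extends holomorphically to $\re\xi\ge\xi_0$, with $|F(\xi)|\le C|\xi|^b$.
\end{lemma}

\begin{proof}
Let $\re\xi\ge1$, $z=\xi^{-2}$, $\lambda\in\{\xi,2\xi\}$ and $v=\cR_0(\lambda)g$. By \eqref{eq:energy}, $\|\nabla v\|_{L^2}\le C|\xi|^{-1/2}|g|_{L^2}$. The same bound then holds for $\|\zeta v\|_{L^2}$ and $\|H[v]\|_{C^2}$. By (E$_3$), $\|E_z-E_0\|_{L^1(B_r)}\le C|\xi|^{-1}$ for each $r$. Hence \eqref{eq:Z} and interior elliptic regularity give
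\[
\|\cZ g\|_{H^2(B_r)}\le C|\xi|^{-3/2}|g|_{L^2},\qquad |\cJ g|_{L^2}\le C|\xi|^{-1/2}|g|_{L^2}.
\]
Choose $\xi_0$ so that $\cJ$ has norm at most $1/2$ in $L^2(\pO)$ for $\re\xi\ge\xi_0$. There the function
\[
Y(z)-(\cR_0(\lambda)-\cZ)(\Id-\cJ)^{-1}(\lambda+\partial_\nu)Y(z)
\]
is holomorphic in $\xi$ with values in $H^1(\Omega\cap B_r)$. By \eqref{eq:id} and \eqref{eq:w}, it equals $w(\lambda,z)$ for real $\xi$. It grows at most polynomially, because $\re\sqrt z\ge|\xi|^{-2}$ and (E$_1$) imply $\|Y(z)\|_{C^1(\R^N)}\le C|\xi|^b$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:low}}]
We start with (ii). Suppose that $\eps^{1/3}\log\cE(\eps)\to-\infty$. Then $\varphi_b=0$ by Lemma~\ref{L:d}\,(iii), and Lemmata~\ref{L:neg} and~\ref{L:hol} apply. For $c>0$, the function $\xi^{-b}e^{c(\xi-\xi_0)}F(\xi)$ is of exponential type. It is bounded on $[\xi_0,\infty)$, and on the line $\re\xi=\xi_0$ it is bounded independently of $c$. Apply the Phragm\'en--Lindel\"of theorem first in the two quadrants and then in the half-plane. It shows that the function is bounded independently of $c$ for $\re\xi\ge\xi_0$. Letting $c\to\infty$ we get $F=0$ there.

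Since $\Theta$ and $r_1$ are arbitrary, $w(\xi,z)=w(2\xi,z)$ outside $B_R$ for $\xi\ge\xi_0$ and $z=\xi^{-2}$. The difference is analytic, so equality holds in $\Omega$. This function satisfies two different Robin conditions. Thus its trace and its weak normal derivative both vanish. Its extension by zero is a bounded solution of $(z-\Delta)w=\varphi$ in $\R^N$, and therefore equals $Y(z)$. So $Y(z)=0$ in $G$ for all small $z>0$. Hence $U(s)=0$ in $G$ for all $s>0$. By analyticity $U=0$ in $\R^N$, and $\varphi=0$. This proves (ii).

\smallskip
For (i) and (iii) take $\varphi_b=0$ and $\varphi(x)=\phi(x_1-R)$, where $\phi\in L^\infty(\R)$ vanishes on $(-\infty,0)$. Then $\varphi=0$ in $G$, and
\begin{equation}\label{eq:1d}
Y(z)(x)=\frac{e^{-\sqrt z(R-x_1)}}{2\sqrt z}\,\hat\phi(\sqrt z),\qquad x_1\le R .
\end{equation}

To prove (i), let $n$ be as in \eqref{eq:n}, let $m:=2n+1$, and take a nonzero $\eta\in C_c^\infty((1,2))$ with $\eta\ge0$. Put
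\[
\phi(y):=\sum_{j\ge0}\omega(4^{-j})\,\eta^{(m)}(2^{-j}y).
\]
The terms have disjoint supports. For $s\ge1$, those with $4^j>s$ contribute at most $C\omega(1/s)$ to $|U(s)|$. The others contribute at most $C\sum_{4^j\le s}\omega(4^{-j})(4^j/s)^{m/2}\le C\omega(1/s)$. Furthermore,
\[
\sqrt\eps\,\hat\phi(\sqrt\eps)=\sum_{j\ge0}\omega(4^{-j})(2^j\sqrt\eps)^{m+1}\hat\eta(2^j\sqrt\eps).
\]
All terms are positive, and $\hat\eta(p)\le Ce^{-p}$. By \eqref{eq:n}, the sum is comparable to $\omega(\eps)$. So $c\omega\le\cM\le C\omega$ by \eqref{eq:1d}, and (i) follows from Theorem~\ref{T:main}.

For (iii), suppose that for some $A>0$ and $0<\theta\le1$,
\begin{equation}\label{eq:flat}
|\hat\phi(p)|\le|p|^{-1}\big|\exp(-Ap^{-\theta})\big|,\qquad\re p>0 .
\end{equation}
Since $\cos(3\pi/8)>1/3$, formula \eqref{eq:1d} gives
\[
\|\eps Y(\eps\lambda)\|_{C^1(\{x_1\le R\})}\le C\frac{\jb\lambda}{|\lambda|}\exp\Big(-\frac A3(\eps|\lambda|)^{-\theta/2}\Big),\qquad\lambda\in\Sigma .
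\]
On the contour defining $\Li$ we have $|e^{\lambda t}|\le Ce^{-|\lambda|t/\sqrt2}$. For $t\ge\tau$, Young's inequality gives
\[
\frac{|\lambda|t}2+\frac A3(\eps|\lambda|)^{-\theta/2}\ge c_\theta A^{\frac2{2+\theta}}(\tau/\eps)^{\frac\theta{2+\theta}}=:Q(\eps),
\]
where $c_\theta>0$ depends only on $\theta$. With Lemma~\ref{L:Robin}, we conclude that
\begin{equation}\label{eq:fast}
\|U(t/\eps)\|_{L^\infty(\{x_1\le R\})}+\|r_\eps(t)\|_{L^\infty}\le Ce^{-Q(\eps)},\qquad t\ge\tau .
\end{equation}

If $D$ is bounded, enlarge $R$ so that $D\subset B_R$, and take the Bessel function $\phi(y):=J_0(2\sqrt{Ay})$ for $y>0$. Then $\hat\phi(p)=p^{-1}e^{-A/p}$, so \eqref{eq:flat} holds with $\theta=1$. For large $A$, the first claim follows from \eqref{eq:split} and \eqref{eq:fast}.

If $D=\Omega$, choose $\theta\in(0,1)$ with $\theta/(2+\theta)>\beta$. By the Paley--Wiener theorem, $(1+p)^{-2}\exp(-p^{-\theta})$ is the Laplace transform of a real function $\phi$ supported in $[0,\infty)$. This function is bounded, because its Fourier transform is integrable. It satisfies \eqref{eq:flat} with $A=1$. Moreover,
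\[
\|U(s)\|_{L^\infty(\R^N)}\le\int_\R\frac{\exp\big(-sy^2-\cos(\pi\theta/2)|y|^{-\theta}\big)}{1+y^2}\,dy\le C\exp\big(-cs^{\frac\theta{2+\theta}}\big).
\]
Together with \eqref{eq:split} and \eqref{eq:fast}, this gives the second claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, Washington, 1964.
\bibitem{AE} W. Arendt and A. F. M. ter Elst, The Dirichlet-to-Neumann operator on exterior domains, \emph{Potential Anal.} 43 (2015), 313--340.
\bibitem{FIK} M. Fila, K. Ishige and T. Kawakami, The large diffusion limit for the heat equation with a dynamical boundary condition, \emph{Commun. Contemp. Math.} 23 (2021); arXiv:1806.06308.
\bibitem{FIKL19} M. Fila, K. Ishige, T. Kawakami and J. Lankeit, Rate of convergence in the large diffusion limit for the heat equation with a dynamical boundary condition, \emph{Asymptot. Anal.} 114 (2019), 37--57; arXiv:1901.00017.
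\bibitem{FIKL20} M. Fila, K. Ishige, T. Kawakami and J. Lankeit, The large diffusion limit for the heat equation in the exterior of the unit ball with a dynamical boundary condition, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 6529--6546; arXiv:2004.03899.
\bibitem{Gal} C. G. Gal, The role of surface diffusion in dynamic boundary conditions: Where do we stand?, \emph{Milan J. Math.} 83 (2015), 237--278.
\bibitem{GC} D. S. Grebenkov and A. Chaigneau, The Steklov problem for exterior domains: asymptotic behavior and applications, arXiv:2407.09864.
\bibitem{IKK1} K. Ishige, S. Katayama and T. Kawakami, Fundamental solution to the heat equation with a dynamical boundary condition, arXiv:2410.08430.
\bibitem{IKK2} K. Ishige, S. Katayama and T. Kawakami, Fundamental solution and diffusion limits for the heat equation in a half-space with a diffusive dynamical boundary condition, arXiv:2604.00497.
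\bibitem{RE} V. D. Repnikov and S. D. Eidel'man, A new proof of the theorem on the stabilization of the solution of the Cauchy problem for the heat equation, \emph{Math. USSR-Sb.} 2 (1967), 135--139.
\bibitem{Se} J. Serra, Regularity for fully nonlinear nonlocal parabolic equations with rough kernels, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 615--629.
\bibitem{Si} L. Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.
\bibitem{V} B. R. Vainberg, \emph{Asymptotic Methods in Equations of Mathematical Physics}, Gordon and Breach, New York, 1989.
\end{thebibliography}

\end{document}
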